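# Global Fitting Factor and Systematic Bias at Arbitrary Phase-Transition Dephasing in Kerr EMRIs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how vacuum templates respond to a localized transition in the flux of a circular Kerr extreme mass-ratio inspiral (EMRI) when both masses, the spin, the time, the phase and the distance are all refitted. The analysis is global and covers every value of the dephasing parameter $D$. The refitted mismatch is comparable to $\min(1,D^2)$. If the signal is a vacuum inspiral on one side of the transition, the best fit locks onto that side at large $D$. The fitting factor then tends to the fraction of signal power carried there. At signal-to-noise ratio $\rho$, the bias in standard deviations decays as $\rho D^{-1/k}$, with $k=2$ for a sudden transition and $k=4$ for a smoothstep. We obtain the leading coefficients in closed form. If no part of the signal is vacuum, the fitting factor tends to zero. We also revisit the benchmark of Wu et al. Under stated allowances for its unspecified inputs, its dephasing of $5\times10^3$ rad forces a mismatch above $0.1$, against the reported $0.003$. A strong transition therefore costs signal-to-noise ratio, while the bias is largest at intermediate strength.

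## I. INTRODUCTION

Extreme mass-ratio inspirals (EMRIs) will spend of order $10^5$ cycles in the band of the Laser Interferometer Space Antenna (LISA). Tracking those cycles will give very precise measurements of the masses and spin [1,2]. It also makes the measurement sensitive to any process that changes the rate of inspiral and is absent from the templates.

The resulting error is usually estimated by projecting the missing physics onto the tangent space of the template family [3]. This estimate underlies the notion of stealth bias, in which the parameters shift significantly while the residual stays undetectable [4]. It is a local estimate. When the missing phase amounts to many radians, the likelihood can have many maxima, and the tangent space does not identify the highest.

A first-order phase transition in a neutron-star secondary is one proposed source of missing phase. Wu et al. [5] represented it by a change of the flux across a frequency window. For one benchmark they reported a dephasing of about $5\times10^3$ rad and a mismatch of $2.986\times10^{-3}$, maximized over time and phase. They concluded that such a transition biases inference before it impairs detection, and they left a full intrinsic refit to future work. The static tidal channel has been found to be far too weak to produce such a dephasing [6]. The flux change must therefore be regarded as phenomenological, or as the effect of another channel, such as a change of the secondary's mass.

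Later work has begun to address the refit. Wu, Zhang and Luo [7] expanded the squared residual through cubic order in the transition amplitude for multiharmonic signals. They found that the expansion can fail at a fractional flux change of $10^{-3}$, and they turned to numerical refits, which showed several local minima. Nair and Datta [8] studied a secondary of varying mass and left the quantitative bias open. Revilla-Peña et al. [9] computed the time- and phase-maximized match for a sharp resonance, and pointed out that a flux change of one sign gives a convex phase difference.

The idea that a template may fit only part of a signal is not new. Searches for glitching pulsars show separate peaks for different stretches of data [10]. The power accumulated before an abrupt effect switches on has been used to assess dynamical scalarization [11]. In robust statistics, Andrews's sine estimator is designed to discount observations with large residuals [12]. To our knowledge, none of these works determines the global best fit of an inspiral family or its bias at large dephasing.

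We solve this problem for the model of Ref. [5] and for a wider class of transitions. We bound the fully refitted mismatch from both sides at every transition strength. At large dephasing we locate the global best fit and compute its fitting factor and bias. In that regime the conclusion of Ref. [5] is reversed: a finite fraction of the signal is lost, and the bias relative to the surviving vacuum branch tends to zero. All results are analytic.

Section II defines the waveforms and Sec. III the detector-weighted diagnostics. Section IV states and discusses the results, and Sec. V concludes. The proofs are in Appendices A–C.

## II. WAVEFORM MODEL AND TRANSITION DYNAMICS

### A. Vacuum Kerr inspiral and template family

We set $G=c=1$ and consider prograde circular equatorial orbits with primary mass $M$, spin $0<\hat a<1$ and secondary mass $\mu$. For the $(2,2)$ mode at frequency $f$, let

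$$v=(\pi Mf)^{1/3},\qquad z=(M/r)^{1/2}=v(1-\hat av^3)^{-1/3}.$$

We use the flux of Ref. [5], $\mathcal F_{\rm B}=\frac{32}{5}(\mu/M)^2v^{10}\hat{\mathcal F}$, with

$$\hat{\mathcal F}=1-\tfrac{1247}{336}v^2+\left(4\pi-\tfrac{73}{12}\hat a\right)v^3-\tfrac{44711}{9072}v^4 .$$

Energy balance with the exact geodesic energy gives

$$\frac{dt}{df}=\frac{5\pi M^3}{96\mu}\,v^{-11}R,\qquad R=\frac{n(z)\,(1+\hat az^3)^{5/3}}{d(z)^{3/2}\,\hat{\mathcal F}},\tag{1}$$

where $n=1-6z^2+8\hat az^3-3\hat a^2z^4$ and $d=1-3z^2+2\hat az^3$.

Let $(\mu_0,M_0,\hat a_0)$ be the source parameters, and put $N=M_0/\mu_0$. Templates are labeled by

$$\theta=\big(\ln(\mu/\mu_0),\ \ln(M/M_0),\ \hat a-\hat a_0\big)\in\Theta .$$

The analysis band is $I=[f_-,f_+]$. The set $\Theta$ is any compact box, with $0$ in its interior, on which $I$ lies below the innermost stable orbit and $\hat{\mathcal F}>0$ in band. It need not be small. We write the inspiral clock (1) as

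$$2\pi\,\frac{dt}{df}=N\,g(f,\theta).\tag{2}$$

The function $g$ is positive, analytic and independent of $N$.

### B. Transition sector and dephasing parameter

The transition multiplies the flux by

$$1+\epsilon(f),\qquad \epsilon=s\,p(f),\qquad 0<s\le s_0 .$$

The band is divided into a lower piece, a transition window and an upper piece. The window may be absent. On each piece the profile $p$ is a polynomial in $v_0=(\pi M_0f)^{1/3}$, and jumps between pieces are allowed. We assume that $p$ is not constant on $I$, that it is not constant on the window if there is one, and that $1+sp$ is bounded below by a positive number for $0\le s\le s_0$.

We call a piece $J$ a *vacuum piece* if $p$ equals a constant $p_J$ on it. There the signal has the clock of the template

$$\theta_J=\big(\ln(1+sp_J),0,0\big),$$

which we assume is interior to $\Theta$ for $0\le s\le s_0$. This class contains two cases of particular interest.

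1. *The model of Ref. [5].* Here $\epsilon=\Lambda(v_0)\,\kappa_0v_0^{10}\,\Pi(v_0)$, with $\Pi=1+h_2v_0^2+h_{3s}\hat a_0v_0^3+h_4v_0^4$. The coupling $\Lambda$ passes from $\Lambda_{\rm H}$ to $\Lambda_{\rm Q}$ along the smoothstep $3x^2-2x^3$, with $x$ linear in $v_0$. The upper piece is vacuum when $\Lambda_{\rm Q}=0$.
2. *A change of the secondary's mass without recoil.* Since $dt/df\propto1/\mu$, we have $1+\epsilon=\mu(f)/\mu_0$. For a sudden or smoothstep change, both outer pieces are vacuum.

We measure the strength of the transition by

$$D=Ns.$$

The accumulated dephasing used in Ref. [5] is

$$\Delta\Phi_{22}=D\int_I f\,g(f,0)\,\frac{p}{1+sp}\,df ,\tag{3}$$

so $|\Delta\Phi_{22}|$ is comparable to $D$ when $p$ has one sign.

### C. Waveforms and benchmark

Our waveforms are the stationary-phase waveforms $\tilde h=|\tilde h|e^{-i\Psi}$ on $I$, with $\Psi''=2\pi\,dt/df$. The two integration constants of $\Psi$ are the time and phase offsets. A template has $|\tilde h|\propto v^2(dt/df)^{1/2}$.

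The signal has $\Psi_{\rm T}''=Ng(f,0)/(1+\epsilon)$, and its amplitude is that of the $\theta=0$ template times $(1+\epsilon)^\beta$. The exponent $\beta$ is fixed. It equals $-1/2$ in case 1 and $+1/2$ in case 2.

The benchmark of Ref. [5] has $M_0=2\times10^5M_\odot$, $\mu_0=1.4M_\odot$ and $\hat a_0=0.9$. Its window is $[12,21]$ mHz, and $f_+=36.4$ mHz.

## III. LISA DATA-ANALYSIS FRAMEWORK

### A. Overlap, match and fitting factor

Let the noise spectrum $S_n$ be smooth and positive on $I$. Let $\alpha_{\rm T}$ and $\alpha_\theta$ be the functions $|\tilde h|/\sqrt{S_n}$ of the signal and template, normalized in $L^2(I)$. The function $\alpha_\theta$ does not depend on $\mu$. The overlap is

$$\mathcal O=\int_I\alpha_{\rm T}\alpha_\theta\cos\varphi\,df,\qquad\varphi=\Psi_{\rm T}-\Psi .\tag{4}$$

The *match* is the maximum of $\mathcal O$ over time and phase at $\theta=0$. The *fitting factor* FF is the maximum over time, phase and all $\theta\in\Theta$. It is attained, because $\mathcal O\to0$ uniformly on $\Theta$ for large time offsets. We denote a best fit by $\hat\theta$.

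For a piece $J$ we define

$$w=\alpha_{\rm T}\alpha_0,\qquad W_J=\int_Jw\,df .$$

Up to $O(s)$, $W_J$ is the fraction of the squared signal-to-noise ratio (SNR) carried by $J$.

### B. Residual norm and bias significance

Let $\rho$ be the optimal SNR of the signal. After maximization over distance, the noise-free log-likelihood is $\frac12\rho^2\mathcal O^2$ plus a constant. The best fit recovers the SNR $\rho\,{\rm FF}$ and leaves the residual

$$\rho_{\rm res}^2=\rho^2(1-{\rm FF}^2).$$

Let $\Sigma$ be the $\theta$ block of the inverse of the negative Hessian of the log-likelihood at its maximum. This is the covariance that a vacuum analysis would report in the Gaussian approximation. The bias relative to a vacuum piece $J$, in standard deviations, is

$$\mathcal B=\big[(\hat\theta-\theta_J)^{\sf T}\,\Sigma^{-1}(\hat\theta-\theta_J)\big]^{1/2}.\tag{5}$$

Below, $c$, $C$, $\nu$ and the constants in $O(\cdot)$ are positive numbers that may depend on $M_0,\hat a_0,I,S_n,\Theta,p,\beta$ and $s_0$. They do not depend on $N\ge1$ or on $s$. Large $D$ can therefore be reached by lowering the mass ratio, by raising the amplitude within $(0,s_0]$, or both.

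## IV. RESULTS AND DISCUSSION

### A. Mismatch at every transition strength

**Result 1.** *Every vacuum template satisfies*

$$1-\mathcal O\ \ge\ c\,\min\{1,(D+N|\theta|)^2\},\tag{6}$$

*and the refitted mismatch satisfies*

$$c\min(1,D^2)\ \le\ 1-{\rm FF}\ \le\ C\min(1,D^2).\tag{7}$$

*If no piece is vacuum, then ${\rm FF}\le CD^{-\nu}$. If $s$ is sufficiently small and $D\ge1$, then also ${\rm FF}\ge cD^{-1/5}$.*

No point of the template family, however distant, can therefore make the mismatch tend to zero while the dephasing stays large.

Equation (6) also limits stealth bias. Whenever the refitted mismatch is below $c$, it gives $\rho N|\hat\theta|\le C\rho_{\rm res}$. Statistical errors are of order $1/(\rho N)$, so the bias in standard deviations is then at most a fixed multiple of the residual SNR.

### B. Best fit and bias at large dephasing

Let $J$ be a vacuum piece, and let $f_*$ be its edge inside the band. We make two assumptions.

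- The function $p-p_J$ does not change sign on $I\setminus J$.
- If the other outer piece $J'$ is also vacuum, then $W_J-W_{J'}\ge\eta$ for a fixed $\eta>0$. Constants may now depend on $\eta$.

Let $x$ be the distance from $f_*$, measured away from $J$. Define $k\ge2$ and $\gamma\ne0$ by

$$p-p_J=\gamma x^{k-2}+O(x^{k-1}),\qquad \varsigma={\rm sgn}\,\gamma .$$

A jump has $k=2$, and a smoothstep edge has $k=4$. Let $p_*$ and $w_*$ be the limits of $p$ and $w$ as $x\downarrow0$. The bandwidth over which the signal stays coherent beyond the edge is

$$\ell=\left[\frac{k(k-1)(1+sp_J)(1+sp_*)}{D\,|\gamma|\,g(f_*,0)}\right]^{1/k}\propto D^{-1/k}.\tag{8}$$

The five phase directions of the template family are

$$u_0=1,\quad u_1=f-f_*,\quad u_{1+i}=\int_{f_*}^f(f-f')\,\partial_{\theta_i}g(f',\theta_J)\,df'\quad(i=1,2,3).$$

Their Gram matrix *on $J$ alone* is $G_{ij}=\int_Jw\,u_iu_j\,df$. Let $G_{\rm ext}$ be its block with $i,j\in\{0,1\}$, and put

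$$\mathcal K=(G^{-1})_{00}-(G_{\rm ext}^{-1})_{00}.$$

**Result 2.** *Under these assumptions, $G$ is invertible and $\mathcal K\ge c$. There is a $D_0$ such that for $D\ge D_0$ the global best fit is unique and*

$${\rm FF}=W_J+\Gamma\!\left(1+\tfrac1k\right)\cos\tfrac{\pi}{2k}\;w_*\ell+O(\ell^2),\tag{9}$$

$$N(\hat\theta-\theta_J)_i=-\varsigma\,\Gamma\!\left(1+\tfrac1k\right)\sin\tfrac{\pi}{2k}\;(G^{-1})_{1+i,0}\;w_*\ell+O(\ell^2),\tag{10}$$

$$\mathcal B/\rho=\Gamma\!\left(1+\tfrac1k\right)\sin\tfrac{\pi}{2k}\;\sqrt{W_J\mathcal K}\;w_*\ell+O(\ell^2).\tag{11}$$

*Here $\Gamma$ is Euler's function. For every $D>0$, every best fit satisfies*

$$N|\hat\theta-\theta_J|\le C\min(D,\,D^{-1/k}).\tag{12}$$

At large dephasing the template follows the signal on $J$ and loses it elsewhere. Only a strip of width $\ell$ beyond the edge still pulls on the fit, and a stronger transition makes this strip narrower. Since $\mathcal K\ge c$, the exponent $1/k$ is exact. The bias formula of Ref. [3], applied to the phase error, is linear in the dephasing and cannot reproduce this decay.

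For a change of the secondary's mass, the fit approaches either the initial or the final mass, according to which piece carries more power. It does not average them. The errors in $\ln M$ and $\hat a$ are $O(N^{-1}D^{-1/k})$. For small $s$, the recovered SNR tends to $W_J\rho$ and the distance is overestimated by the factor $1/W_J$. A sudden change near the median of the signal power thus halves the SNR and reduces the Euclidean detection volume eightfold.

**Table I.** Behavior after a full vacuum refit. The symbol $\asymp$ denotes equality up to constant factors.

| Regime | Fitting factor | Bias |
|---|---|---|
| $D\to0$ | $1-{\rm FF}\asymp D^2$ | $\lvert\hat\theta\rvert\le CD/N$ |
| $D\to\infty$, as in Result 2 | ${\rm FF}-W_J\asymp D^{-1/k}$ | $\mathcal B\asymp\rho D^{-1/k}$ |
| $D\to\infty$, no vacuum piece | ${\rm FF}\le CD^{-\nu}$ | not determined here |

The coefficients become universal for small $s$ and a narrow band. By Lemma 1 in Appendix A, the Wronskian of the three functions $\partial_{\theta_i}g$ vanishes only at isolated frequencies. As the band shrinks about any other frequency, the span of the $u_j$ tends to the polynomials of degree at most four, and $w$ becomes uniform. The endpoint values of the Legendre polynomials then give $\mathcal K\to(5+7+9)/W_J$.

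Consider a sudden transition in this limit, and let $\mathcal J$ be the magnitude of the jump of $\Psi_{\rm T}''$ times $(|I|/2)^2$. The leading terms of Eqs. (9) and (11) become

$${\rm FF}\simeq W_J+\frac{\sqrt\pi}{4\sqrt{\mathcal J}},\qquad \mathcal B\simeq\frac{\sqrt{21\pi}}{4}\,\frac{\rho}{\sqrt{\mathcal J}}\qquad(\mathcal J\to\infty).\tag{13}$$

For comparison, the standard linear projection applies to a weak step. At the band center the phase error is $\pm\mathcal J\max(\xi,0)^2/2$, with $\xi\in[-1,1]$. Its Legendre components of degrees 2 to 4 have total mean square $291\mathcal J^2/46080$, and those of higher degree have $\mathcal J^2/46080$. Hence $\mathcal B\simeq0.079\rho\mathcal J\simeq17\rho_{\rm res}$. A bias-sensitive regime does exist, but the linear growth is eventually replaced by the decay (13).

### C. The benchmark

Reference [5] does not specify all the inputs of its benchmark, so we allow the following ranges.

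- The band starts at any $f_-\in[6,12]$ mHz, and the dephasing is accumulated in band.
- The couplings satisfy $0\le\Lambda_{\rm Q}\le\Lambda_{\rm H}/3$, with $|\epsilon|\le0.02$ and $\beta=-1/2$.
- The factor $\Pi$ keeps its sign and varies by at most a factor 2 in band.
- The ratio $S_n/[1+0.6(f/19.09\,{\rm mHz})^2]$ varies by at most a factor 1.15 in band. This holds for the four-year LISA curve of Ref. [13].

**Result 3.** *Under these conditions, $|\Delta\Phi_{22}|\ge5\times10^3$ rad implies*

$$1-{\rm Match}>0.1 .\tag{14}$$

This bound is not asymptotic, and it exceeds the reported mismatch more than thirtyfold. Within these ranges, the reported mismatch and dephasing cannot both belong to the stated model.

The reported residual also needs reinterpretation. In the identity

$$\rho_{\rm R}^2=(\rho_{\rm B}-\rho_{\rm T})^2+2\rho_{\rm B}\rho_{\rm T}(1-\mathcal O),$$

the values $\rho_{\rm B}=5.064$, $\rho_{\rm T}=4.073$ and $\rho_{\rm R}=1.051$ put 89% of $\rho_{\rm R}^2$ in the first term. That term is a difference of normalization, which the distance absorbs. These comments concern the preprint [5]. We have not compared with the related journal article [14].

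### D. Range of validity

Results 1 and 2 use the flux only through its analyticity and Lemma 1. They extend to any analytic flux for which that lemma holds. In particular, the proof is unchanged if $73/12$ in $\hat{\mathcal F}$ is replaced by $11/4$, the usual coefficient for an expansion in $v$.

We have not evaluated $D_0$ or the constants in Result 1. The threshold $D_0$ may be large, because partial fits to nonvacuum pieces can decay as slowly as $D^{-1/5}$. We therefore do not claim that the benchmark has reached the regime of Result 2, and Result 3 concerns only maximization over time and phase. All statements refer to the noise-free likelihood of a single stationary-phase harmonic on a fixed band.

## V. CONCLUSION

We have analyzed the global vacuum fit to a circular Kerr EMRI with a localized flux transition. The refitted mismatch is comparable to $\min(1,D^2)$. At large dephasing, the fit either locks onto a vacuum piece, under the conditions of Result 2, or loses the signal when there is no such piece. In the first case Eqs. (9)–(11) give the recovered SNR and the bias, which decreases as the transition becomes stronger.

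Transition templates are therefore needed for different reasons in the two regimes. For weak transitions they remove a bias that can be many times the residual SNR. For strong transitions they recover the part of the signal that a vacuum search discards. The natural next steps are to evaluate $D_0$ with Teukolsky fluxes and to include eccentric harmonics and detector noise.

## APPENDIX A: RIGIDITY OF THE KERR CLOCK

The following lemma shows that vacuum parameters cannot imitate a nonconstant polynomial profile on any interval. Its last step reads the parameters from the low-frequency expansion, as in Ryan's work [15].

**Lemma 1.** *Let $P$ be a polynomial in $v_0$, and let $K\subset I$ be an interval.*

*(a) If $g(f,0)/g(f,\theta)=P$ on $K$, then $\theta=(\theta_1,0,0)$ and $P=e^{\theta_1}$.*

*(b) If $\omega\cdot\partial_\theta\ln g(f,0)=P$ on $K$, then $\omega=(\omega_1,0,0)$ and $P=-\omega_1$.*

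*Proof.* By Eq. (1), $g\propto\mu^{-1}M^{-2/3}f^{-11/3}R$. The function $R$ is algebraic in $v$ and analytic at $v=0$. Continue either identity along the real axis to $v_0=0$. Then continue it to infinity along a complex ray that avoids the finitely many zeros and singular points involved.

Along the ray, $z$ tends to a limit $\zeta$ with $\hat a\zeta^3=-1$, so $|\zeta|>1$. At this limit

$$d(\zeta)=-1-3\zeta^2,\qquad n(\zeta)=-\zeta^{-2}(6\zeta^4+7\zeta^2+3).$$

Neither vanishes, since the roots of $6y^2+7y+3$ have modulus $2^{-1/2}$. Also $1+\hat az^3=(1-\hat av^3)^{-1}$, and $\hat{\mathcal F}$ has degree four. Hence $|v^9R|$ has a finite nonzero limit for every $\hat a\in(0,1)$, and the left side of (a) is bounded on the ray.

The left side of (b) is bounded as well. Indeed, $v\partial_vz=z(1+\hat az^3)$ and $\partial_{\hat a}z=z^4/3$ are bounded, and so are $v\partial_v$ and $\partial_{\hat a}$ of both $\ln(1-\hat av^3)$ and $\ln\hat{\mathcal F}$. A polynomial bounded on a ray is constant, so $P$ is constant in both cases.

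Finally, near $v=0$,

$$\ln R=\tfrac{743}{336}v^2+\left(\tfrac{51}{4}\hat a-4\pi\right)v^3+O(v^4).$$

The $v_0^2$ coefficient of the identity forces $\theta_2=0$ in (a) and $\omega_2=0$ in (b). The $v_0^3$ coefficient then forces $\theta_3=0$ or $\omega_3=0$. The value of $P$ follows from $g\propto e^{-\theta_1}$. ∎

## APPENDIX B: GLOBAL OVERLAP ESTIMATES

### 1. Uniform decoherence

We use van der Corput's lemma [16, Ch. VIII, §1.2]. If $|\varphi^{(j)}|\ge\lambda$ on an interval for some $j\ge2$, then

$$\Big|\int be^{i\varphi}\Big|\le c_j\lambda^{-1/j}\Big(\sup|b|+\int|b'|\Big).$$

**Lemma 2.** *Let $\mathcal H$ be a family of real analytic functions on a closed interval $K$. Suppose that $\mathcal H$ is compact in $C^\infty(K)$ and does not contain zero. If $\varphi''=\lambda H$ with $H\in\mathcal H$ and $\lambda>0$, then*

$$\Big|\int_Kbe^{i\varphi}df\Big|\le C\|b\|_{C^1}\lambda^{-\nu},\qquad\int_K(1-\cos\varphi)\,df\ge c\min(1,\lambda^2).\tag{B1}$$

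*Proof.* At each $(H,f)$ some derivative of $H$ is nonzero. By compactness there are $m$ and $c_0>0$ with $\max_{j\le m}|H^{(j)}(f)|\ge2c_0$ for all $(H,f)$. The derivatives through order $m+1$ are uniformly bounded. We can therefore divide $K$ into a fixed number of intervals, on each of which some $|H^{(j)}|\ge c_0$ with $j\le m$. Van der Corput's lemma gives the first bound for $\lambda\ge1$, with $\nu=1/(m+2)$. For $\lambda<1$ it is trivial.

Taking $b=1$ gives the second bound for $\lambda$ above some $\lambda_0$. For $\lambda\le\lambda_0$, fix a small $h>0$ and consider

$$\Delta(f)=\varphi(f+h)-2\varphi(f)+\varphi(f-h)=\lambda h^2\,[H(f)+O(h)].$$

For $h$ small enough, $|\Delta|\le\pi$ and $\int\Delta^2df\ge c\lambda^2$. Moreover,

$$\tfrac2\pi|\Delta|\le|e^{i\Delta}-1|\le|e^{i\varphi(f+h)}-1|+2|e^{i\varphi(f)}-1|+|e^{i\varphi(f-h)}-1| .$$

Square, integrate and use $|e^{i\varphi}-1|^2=2(1-\cos\varphi)$. ∎

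**Lemma 3.** *On each piece $K$, the bounds (B1) hold for the phase difference (4) of every template, with*

$$\lambda_K=D+N|\theta|\ \ (K\text{ not vacuum}),\qquad\lambda_K=N|\theta-\theta_K|\ \ (K\text{ vacuum}).$$

*Proof.* We have $\varphi''=N[g(f,0)/(1+sp)-g(f,\theta)]$.

Suppose $K$ is not vacuum. Put $r=s+|\theta|$, $\sigma=s/r$ and $\omega=\theta/r$. Then $\varphi''=NrH$, where

$$H=-\sigma\,\frac{g(f,0)\,p}{1+sp}-\omega\cdot\int_0^1\partial_\theta g(f,t\theta)\,dt .$$

This depends continuously on $(s,\theta,\sigma,\omega)$ over the closure of their range. That closure is compact and satisfies $\sigma+|\omega|=1$. It remains to exclude $H\equiv0$ on it.

- If $r>0$, then $H\equiv0$ means $g(f,0)/g(f,\theta)=1+sp$. Since $p$ is not constant, Lemma 1(a) gives $s=0$ and then $\theta=0$, a contradiction.
- If $r=0$, then $H\equiv0$ means $\omega\cdot\partial_\theta\ln g(f,0)=-\sigma p$. Lemma 1(b) gives $\sigma=0$ and then $\omega=0$, again a contradiction.

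Suppose $K$ is vacuum. Then $\varphi''=N|\theta-\theta_K|H$, where

$$H=-\omega\cdot\int_0^1\partial_\theta g\big(f,\theta_K+t(\theta-\theta_K)\big)\,dt,\qquad|\omega|=1 .$$

Since $g(f,\theta_K)$ is a constant multiple of $g(f,0)$, the same two cases of Lemma 1 exclude $H\equiv0$. ∎

### 2. Derivation of Result 1

We have $\int\alpha_{\rm T}\alpha_\theta\le1$ and $\alpha_{\rm T}\alpha_\theta\ge c$. Therefore

$$1-\mathcal O\ge c\int_I(1-\cos\varphi)\,df .$$

If some piece is not vacuum, Lemma 3 gives Eq. (6). Otherwise there are exactly two pieces $J,J'$, with $p_J\neq p_{J'}$. The larger of $|\theta-\theta_J|$ and $|\theta-\theta_{J'}|$ is at least $cs$, and also at least $|\theta|-Cs$. It is therefore at least $c(s+|\theta|)$, and Eq. (6) follows again.

The template $\theta=0$, aligned in time and phase at one frequency, has $|\varphi|\le CD$ and $|\alpha_{\rm T}-\alpha_0|\le Cs\le CD$. Hence $1-\mathcal O\le CD^2$, which completes Eq. (7).

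If no piece is vacuum, summing the first bound of Lemma 3 over the pieces gives ${\rm FF}\le CD^{-\nu}$.

For the lower bound on FF, let $T_h$ be the triangular function of height 1 and half-width $h$, centered at $f_0$. Its Fourier transform is nonnegative, so $T_h$ is an average of the functions $e^{it(f-f_0)}$ with respect to a probability measure. Each of these factors is a shift of time and phase. For any template it follows that

$${\rm FF}\ge\int_IT_h\,\alpha_{\rm T}\alpha_\theta\cos\varphi\,df .\tag{B2}$$

By Lemma 1(b), the analytic functions $\partial_{\theta_i}g(f,0)$ are linearly independent. Choose $f_0$ inside a piece where their Wronskian is nonzero. For small $s$, the inverse function theorem gives a $\theta=O(s)$ such that $\varphi''$ and its first two derivatives vanish at $f_0$. After aligning time and phase, $|\varphi|\le CD|f-f_0|^5$ near $f_0$. Equation (B2) with $h=cD^{-1/5}$ gives ${\rm FF}\ge cD^{-1/5}$. ∎

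### 3. The edge contribution

Let $\varphi_J$ be the phase difference for the template $\theta_J$, aligned so that $\varphi_J=0$ on $J$. The next lemma is the classical endpoint form of stationary phase, with the uniformity that we need.

**Lemma 4.** *If $b$ is bounded in $C^2$ on each piece, then for $D\ge1$*

$$\int_{I\setminus J}be^{i\varphi_J}df=b_*\,\ell\,\Gamma\!\left(1+\tfrac1k\right)e^{-i\varsigma\pi/2k}+O(\ell^2),$$

*where $b_*$ is the limit of $b$ as $x\downarrow0$.*

*Proof.* Write $\varphi_J=-\varsigma D\psi(x)$. Then $\psi(0)=\psi'(0)=0$ and

$$\psi''=\frac{g(f,0)\,|p-p_J|}{(1+sp)(1+sp_J)}\ge0,\qquad D\psi=(x/\ell)^k\,[1+O(x)].$$

Fix a small $x_0>0$. For $x\ge x_0$ we have $\psi'\ge c$, so integration by parts on each piece gives $O(1/D)=O(\ell^k)$.

On $[0,x_0]$, substitute $\xi=\ell(D\psi)^{1/k}=x+O(x^2)$. This change of variable is independent of $D$ and smooth uniformly in $s$. The integral becomes

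$$\int_0^{\xi_0}[b_*+\xi b_1(\xi)]\,e^{-i\varsigma(\xi/\ell)^k}d\xi ,$$

with $b_1$ bounded in $C^1$. The first term gives the stated value up to $O(\ell^k)$, because $\int_0^\infty e^{-i\varsigma t^k}dt=\Gamma(1+1/k)e^{-i\varsigma\pi/2k}$. For $k\ge2$, the primitive $\int_0^\xi t\,e^{-i\varsigma(t/\ell)^k}dt$ is $O(\ell^2)$ uniformly in $\xi$. One integration by parts therefore bounds the second term by $O(\ell^2)$. ∎

### 4. Derivation of Result 2

*Coordinates.* Put $(Y_2,Y_3,Y_4)=N(\theta-\theta_J)$. The phase of any template exceeds that of the aligned template $\theta_J$ by

$$\chi_Y=Y_0+Y_1(f-f_*)+N\int_{f_*}^f(f-f')\,[g(f',\theta)-g(f',\theta_J)]\,df' ,$$

with $Y_0\in[-\pi,\pi]$. For bounded $Y$, we have $\chi_Y=Y\cdot u+O(1/N)$ and $\alpha_\theta=\alpha_0+O(1/N)$, together with their derivatives in $f$ and $Y$. For $D\ge1$, $1/N\le s_0/D=O(\ell^2)$.

Apply Lemma 4 to $b=\alpha_{\rm T}\alpha_\theta e^{-i\chi_Y}$ and to its $Y$ derivatives. On any bounded set of $Y$, and with two derivatives in $Y$, this gives

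$$\mathcal O(Y)=\int_Jw\cos(Y\cdot u)\,df+w_*\ell\,\Gamma\!\left(1+\tfrac1k\right)\cos\!\left(Y_0+\frac{\varsigma\pi}{2k}\right)+O(\ell^2).\tag{B3}$$

In particular, $\mathcal O(0)=W_J+O(\ell)$.

*Exclusion of distant templates.* Fix $\delta>0$ with $4\delta<\inf_sW_J$, and with $4\delta<\eta$ if $J'$ is vacuum. Lemma 3 bounds the contributions of the pieces to $\mathcal O$ as follows.

- Each nonvacuum piece contributes at most $\delta$ once $D$ is large.
- If $J'$ is vacuum, it contributes at most $\delta$ when $N|\theta-\theta_{J'}|$ exceeds a constant. Otherwise it contributes at most $\int_{J'}\alpha_{\rm T}\alpha_\theta=W_{J'}+O(1/N)$.
- The piece $J$ contributes at most $\delta$ when $N|\theta-\theta_J|$ exceeds a constant. Otherwise $\varphi'=-Y_1+O(1)$ and $\varphi''=O(1)$ on $J$, and integration by parts gives $O(1/|Y_1|)$.

Hence there is a constant $y_0$ such that $|Y|>y_0$ implies $\mathcal O\le W_J-\delta+O(1/N)$. For large $D$ this is less than $\mathcal O(0)$. Every best fit therefore has $|Y|\le y_0$.

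*Location of the maximum.* The second derivatives of $u_2,u_3,u_4$ are linearly independent on $J$ by Lemma 1(b). The five $u_j$ are thus independent, and $G$ is positive definite, uniformly for $s\in[0,s_0]$.

The first term of Eq. (B3) reaches its maximum $W_J$ only if $Y\cdot u\in2\pi\mathbb Z$ throughout $J$. By continuity and independence, this means $Y=0$. Compactness now shows that every best fit tends to $Y=0$ as $D\to\infty$, uniformly in $s$.

Near $Y=0$, the Hessian of $\mathcal O$ is $-G+O(|Y|^2+\ell)$, so the maximum $\hat Y$ is unique. Setting the gradient of Eq. (B3) to zero gives first $\hat Y=O(\ell)$ and then

$$G\hat Y=-\varsigma\,w_*\ell\,\Gamma\!\left(1+\tfrac1k\right)\sin\tfrac{\pi}{2k}\;(1,0,0,0,0)^{\sf T}+O(\ell^2).$$

This is Eq. (10). Substitution into Eq. (B3) gives Eq. (9).

*Significance.* In the coordinates $Y$, the negative Hessian of $\frac12\rho^2\mathcal O^2$ at $\hat Y$ is $\rho^2[W_JG+O(\ell)]$. Let $V=G^{-1}$, and let the label "int" denote the indices $2,3,4$. Inserting Eq. (10) into Eq. (5) gives Eq. (11), by the Schur-complement identity

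$$V_{0,\rm int}\,(V_{\rm int,int})^{-1}\,V_{{\rm int},0}=V_{00}-(G_{\rm ext}^{-1})_{00}=\mathcal K .$$

To prove $\mathcal K>0$, orthonormalize $u_0,\dots,u_4$ in that order in $L^2(J,w\,df)$, obtaining $U_0,\dots,U_4$. Since $u(f_*)=(1,0,0,0,0)$,

$$\mathcal K=\sum_{j=2}^4U_j(f_*)^2 .$$

The function $U_2$ is strictly convex or strictly concave, because $u_2''=-g$. It is orthogonal to all affine functions, so it changes sign at least twice inside $J$. It can have no third zero, and therefore $U_2(f_*)\ne0$. Continuity in $s\in[0,s_0]$ gives $\mathcal K\ge c$.

*All strengths.* For $D\ge D_0$, Eq. (12) follows from Eq. (10). For $D$ below a small constant $D_1$, Eqs. (6) and (7) give $N|\hat\theta|\le CD$, and $N|\theta_J|\le CD$ by definition.

For $D_1\le D\le D_0$, the template $\theta=0$ can be aligned so that $|\varphi|\le C|f-f_0|^2$. Equation (B2) with a small fixed $h$ then gives ${\rm FF}\ge c$. On the other hand, every $\lambda_K$ is at least $N|\theta|-CD_0$. By Lemma 3, $\mathcal O\to0$ uniformly as $N|\theta|\to\infty$. Hence $N|\hat\theta|$ is bounded in this range, which completes Eq. (12). ∎

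## APPENDIX C: EXPLICIT BOUND FOR THE BENCHMARK

Frequencies in this appendix are in mHz.

### 1. An explicit coherence bound

If $|\varphi''|\ge\lambda$ with a fixed sign on an interval, then

$$\int\cos\varphi\,df\le4/\sqrt\lambda .\tag{C1}$$

To see this, take $\varphi''\ge\lambda$ and split the interval at the minimum of $\varphi$. On each of the at most two monotone branches, use $y=\varphi-\varphi_{\min}$ as the variable. The weight $1/|\varphi'|$ is nonincreasing in $y$ and is at most $(2\lambda y)^{-1/2}$.

Each negative lobe of the cosine outweighs the positive lobe that follows it, so the integral is bounded by the first positive lobe. Rearranging that lobe in decreasing order bounds it by

$$\int_0^\pi\frac{\cos(y/2)}{\sqrt{2\lambda y}}\,dy=\frac1{\sqrt\lambda}\int_0^{\pi/2}\frac{\cos t}{\sqrt t}\,dt<\frac{2}{\sqrt\lambda}.$$

The last step uses $\cos t\le1-t^2/2+t^4/24$.

### 2. The relativistic factor

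The band lies within $0.26\le z\le0.501$. Write $R=R_1R_2$, with $R_1=n/d^{3/2}$ and $R_2=(1+0.9z^3)^{5/3}/\hat{\mathcal F}$.

The factor $R_2$ increases, because $-\hat{\mathcal F}'/v$ is a positive quadratic in $v$. For the other factor, $R_1'=-zT(z)/(2d^{5/2})$, where

$$T=6-27z+55.44z^2-54z^3+24.3z^4-4.374z^5 .$$

Here $T'''=-324(1-0.9z)^2\le0$, and at $z=0.501$ we have $T''>0$, $T'<0$ and $T>0$. These three signs therefore persist on $[0,0.501]$, and $R_1$ decreases. Direct substitution gives:

| $z$ | 0.26 | 0.34 | 0.42 | 0.501 |
|---|---|---|---|---|
| $R_1$ | 0.941 | 0.904 | 0.851 | 0.756 |
| $R_2$ | 1.204 | 1.346 | 1.537 | 1.799 |

Monotonicity on the three subintervals gives $1.08<R<1.54$. Thus $R$ varies by less than a factor 1.43.

### 3. Curvature of the phase difference

For $\theta=0$ and any time and phase offsets, $\varphi''$ has one sign and

$$|\varphi''|=f^{-1/3}L(f)\,Z(f),\qquad L=\Lambda/\Lambda_{\rm H},\qquad Z\propto\frac{R\,|\Pi|}{1+\epsilon}.$$

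The factor $Z$ varies by at most $1.43\times2\times1.041<3$.

Let $b=\Lambda_{\rm Q}/\Lambda_{\rm H}\le1/3$ and $L_m=(1+b)/2$. The nonincreasing function $L$ equals $L_m$ at the midpoint of the smoothstep, $f\simeq16.08$. We use $L\le1$ on $[6,16.1]$, $L\le L_m$ on $[16.1,21]$ and $L=b$ on $[21,36.4]$. This gives

$$\frac1{L_m}\int_If^{2/3}L\,df\le\frac35\left[\frac{2\times82.9}{1+b}+57.3+\frac{2b\times240}{1+b}\right]<181 .$$

By Eq. (3), $5000\le\int_If|\varphi''|\,df\le181\,L_mZ_{\max}$. On $[f_-,16]$ we have $L\ge L_m$, so

$$|\varphi''|\ge\lambda=\frac{5000}{3\times181\times16^{1/3}}>3.65,\qquad\frac4{\sqrt\lambda}<2.1 .$$

### 4. Derivation of Result 3

Define the decreasing function

$$\bar w=\frac{f^{-7/3}}{1+0.6(f/19.09)^2}.$$

The bounds on $R$, $S_n$ and $\epsilon$ give

$$w\ge\frac{\bar w}{1.43\times1.15\times1.021\int_I\bar w}>\frac{0.59\,\bar w}{\int_I\bar w}.$$

On $[f_-,16]$, the function $\bar w$ is a positive superposition of indicator functions of intervals $[f_-,f_1]$. By Eq. (C1), the integral of $1-\cos\varphi$ over such an interval is at least $\max(0,f_1-f_--2.1)$. Superposing these bounds gives

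$$1-{\rm Match}\ \ge\ 0.59\;\frac{\int_{f_-+2.1}^{16}\bar w\,df}{\int_{f_-}^{36.4}\bar w\,df}.\tag{C2}$$

The slope $q=-f\bar w'/\bar w$ lies in $[7/3,13/3]$ and satisfies $fq'\le1$. Hence $f^2\bar w''/\bar w=q(q+1)-fq'>0$, and $\bar w$ is convex.

First take $f_-=12$. The midpoint rule bounds the numerator from below by $1.9\,\bar w(15.05)>2.47\times10^{-3}$. At $f=12,14,16,20,24,28,36.4$, the values of $10^3\bar w$ are at most

$$2.46,\ \ 1.61,\ \ 1.10,\ \ 0.56,\ \ 0.31,\ \ 0.19,\ \ 0.08 .$$

The trapezoidal rule bounds the denominator from above by $14\times10^{-3}$. The ratio in Eq. (C2) therefore exceeds $0.176$.

As $f_-$ decreases toward 6, the increments of the numerator and denominator have the ratio

$$\frac{\bar w(f_-+2.1)}{\bar w(f_-)}\ge\left(\frac6{8.1}\right)^{13/3}>0.27 .$$

The ratio in Eq. (C2) thus stays above $0.176$ for all $f_-\in[6,12]$. Hence $1-{\rm Match}>0.59\times0.176>0.1$. ∎
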